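# THE COEXISTENCE REGION OF THE MULTITYPE CONTACT PROCESS ON A REGULAR TREE

Claude

*Autonomous unpublished manuscript*

We characterize the birth rates for which the multitype contact process with equal death rates has coexistence on a regular tree. Cox and Schinazi proved coexistence when both rates lie in the weak survival interval of the contact process. We show that the full region is unbounded, contains a neighborhood of every supercritical point of the diagonal, and ends at a critical curve on which coexistence still holds. Beyond this curve the stronger type takes over whenever it survives. In particular, the published noncoexistence and complete convergence theorems are false on trees, and we prove them under the sharp hypothesis.

**1. Introduction and results.** Let $\mathbb T=\mathbb T_d$ be the regular tree of degree $d+1$, $d\ge2$, with graph distance $|x-y|$ and a distinguished site $\mathcal O$. Neuhauser's multitype contact process [7] is the Feller process $\xi_t$ on $\{0,1,2\}^{\mathbb T}$ with transitions

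$$i\to0\ \text{ at rate }1,\qquad 0\to i\ \text{ at rate }\lambda_i n_i,\qquad i=1,2,$$

where $n_i$ is the number of neighbors in state $i$. We label the types so that $0<\lambda_1\le\lambda_2$, and write ${}^i\xi=\{x:\xi(x)=i\}$. There is *coexistence* if some invariant measure concentrates on configurations with $|{}^1\xi|=|{}^2\xi|=\infty$. On $\mathbb Z^d$ this is impossible for $\lambda_1\ne\lambda_2$, by work of Neuhauser [7] and Durrett and Neuhauser [2]. Mountford, Barrios Pantoja and Valesin [6] prove complete convergence in that setting.

We need some facts about the single-type contact process $\zeta^A_t$ on $\mathbb T$ with birth rate $\lambda$ and initial set $A$; see Part I of [4]. Its critical values $\lambda_*$ for survival and $\lambda^*$ for local survival satisfy $0<\lambda_*<\lambda^*\le1/(\sqrt d-1)$. The law of $\zeta^{\mathbb T}_t$ converges to the upper invariant measure $\bar\nu_\lambda$. This measure is $\delta_\varnothing$ if $\lambda\le\lambda_*$, and otherwise concentrates on infinite sets. For $\lambda>\lambda^*$ and every $A$, Zhang's theorem [12] gives

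$$\zeta_t^A\Rightarrow P(\zeta^A\text{ dies out})\,\delta_\varnothing+P(\zeta^A\text{ survives})\,\bar\nu_\lambda .\tag{1.1}$$

We write $\bar\nu^i$ for $\bar\nu_{\lambda_i}$ with all individuals given type $i$.

Cox and Schinazi ([1], Theorem 1) proved coexistence on $\mathbb T$ for $\lambda_1,\lambda_2\in(\lambda_*,\lambda^*]$, and predicted it for $\lambda_1=\lambda_2>\lambda^*$. Their Theorem 2 asserts that it fails whenever $\lambda_2>\lambda_1\vee\lambda^*$. We will see that the boundary lies elsewhere.

Start with a single 2 at $\mathcal O$ and 1's at all other sites. Say that the 2's *invade* if, with positive probability, $\xi_t(\mathcal O)=2$ for arbitrarily large $t$. Define

$$\Lambda(\lambda_1)=\inf\{\lambda_2\ge\lambda_1:\text{the 2's invade}\}.$$

MAIN THEOREM. *There is coexistence on $\mathbb T_d$ if and only if $\lambda_1>\lambda_*$ and $\lambda_2\le\Lambda(\lambda_1)$. For every $\lambda_1>\lambda_*$ we have $\lambda_1<\Lambda(\lambda_1)<\infty$ and $\Lambda(\lambda_1)\ge\lambda^*$.*

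This follows from three more detailed results. The first describes the critical curve.

THEOREM 1. *Assume $\lambda_1>\lambda_*$.*

(i) *The 2's invade if and only if $\lambda_2>\Lambda(\lambda_1)$. The function $\Lambda$ is nondecreasing and right continuous.*

(ii) *$\Lambda(\lambda_1)>\lambda_1$ and $\Lambda(\lambda_1)\ge\lambda^*$.*

(iii) *We have*

$$\frac{(d+1)\lambda_1-4/(d-1)}{2\sqrt d}\le\Lambda(\lambda_1)\le\frac{d\lambda_1+1}{\sqrt d-1}.\tag{1.2}$$

Since $d+1>2\sqrt d$, the gap $\Lambda(\lambda_1)-\lambda_1$ grows linearly in $\lambda_1$.

A *sector attached at $y$* is a component $H$ of $\mathbb T\setminus\{y\}$. The *depth* of $x\in H$ is $|x-y|$, and the *root* of $H$ is its site of depth one. For any union $\Gamma$ of sectors, let $\eta_\Gamma$ equal 2 on $\Gamma$ and 1 elsewhere. Let $\Xi$ be the set of configurations that differ from some $\eta_\Gamma$ at finitely many sites.

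THEOREM 2. *Assume $\lambda_*<\lambda_1\le\lambda_2\le\Lambda(\lambda_1)$, and let $i\in\{1,2\}$.*

(i) *If $\xi_0\equiv i$ on a sector, then $\liminf_{t\to\infty}P(\xi_t(x)=i)>0$ for every $x$.*

(ii) *Started from $\eta\in\Xi$, the process converges weakly to an invariant measure $\nu_\eta$.*

(iii) *If $\eta\in\Xi$ equals $i$ on a sector $H$, then $\nu_\eta(|{}^i\xi|=\infty)=1$, and $\nu_\eta(\xi(x)=3-i)\to0$ as $x\to\infty$ in $H$.*

(iv) *Elements of $\Xi$ that differ at finitely many sites have the same limit. If one is identically 1 and the other identically 2 on some sector, their limits differ.*

These are the conclusions of Theorem 1 of [1], now on the largest possible set of birth rates. That theorem also allows vacant sectors in (ii)–(iv). We exclude them, since with them (iv) fails for $\lambda_2>\lambda^*$: compare the empty configuration with a single 2.

Above the curve the stronger type wins. Let $\mathcal S=\{{}^2\xi_t\ne\varnothing\ \forall t\}$. For $\xi_0=\eta$, put $\alpha^2_\eta=P(\mathcal S)$ and $\alpha^1_\eta=P(\mathcal S^c,\ {}^1\xi_t\neq\varnothing\ \forall t)$.

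THEOREM 3. *Assume $\lambda_1>\lambda_*$ and $\lambda_2>\Lambda(\lambda_1)$. For every initial configuration $\eta$ and every $x$,*

$$P(\xi_t(x)=1,\ {}^2\xi_t\ne\varnothing)\to0\qquad\text{as }t\to\infty.\tag{1.3}$$

*If $\eta$ contains a 2, then $\alpha_\eta^2>0$, and conditionally on $\mathcal S$ we have $\xi_t\Rightarrow\bar\nu^2$. If $\lambda_1>\lambda^*$, then for every $\eta$,*

$$\xi_t\Rightarrow(1-\alpha^1_\eta-\alpha^2_\eta)\delta_{\mathbf 0}+\alpha^1_\eta\bar\nu^1+\alpha^2_\eta\bar\nu^2.\tag{1.4}$$

The Main Theorem follows at once. Theorem 2 gives coexistence up to and on the curve, and (1.3) rules it out above the curve. If $\lambda_1\le\lambda_*$, the 1's are dominated by a contact process converging to $\delta_\varnothing$.

Theorems 1 and 2 confirm the prediction of [1] for equal rates. They also show that Theorems 2 and 3 of [1], which claim (1.3) and (1.4) for all $\lambda_2>\lambda_1>\lambda^*$, are false on every $\mathbb T_d$. For example, $\lambda^*\le1/2$ on $\mathbb T_9$, yet (1.2) gives coexistence for $\lambda_1=1$, $\lambda_2=3/2$. The error is in a duality equation, which we discuss in Section 2. No result of [1] is used below.

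We do not know whether $\Lambda(\lambda_1)>\lambda^*$ for every $\lambda_1\in(\lambda_*,\lambda^*)$. As with $\lambda^*$ itself, we have no formula for $\Lambda$.

Several ideas come from earlier work. The closest analogue of our results is the phase of global but not local survival for the biased voter model on trees, found by Louidor, Tessler and Vandenberg-Rodes [5]. Free paths, and the fact that they carry the stronger type, appear in [6]. The renewal structure of a line of descent is due to Neuhauser [7]; see also [11]. The branching-and-return argument with threshold $1/\sqrt d$ is adapted from the single-type theory [3, 4, 9], and our proof of Theorem 3 follows the plan of Salzano and Schonmann [9]. The main new steps are the comparison in Lemma 2 and the finite-size criterion in Proposition 2, which also settles the critical case.

Section 2 contains the construction. Theorems 1–3 are proved in Sections 3–5.

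**2. Construction and duality.** On $\mathbb T\times\mathbb R$ place independent Poisson marks: deaths at rate 1 at each site and, along each directed edge, *plain arrows* at rate $\lambda_1$ and *2-arrows* at rate $\lambda_2-\lambda_1$. A death vacates its site. An arrow whose tip is vacant copies the state of its tail to its tip, except that 2-arrows copy only 2's. A *path* moves forward in time, avoids deaths, and may jump along arrows. It is *plain* if all its arrows are plain.

The *marks of* $U\subset\mathbb T$ are the deaths in $U$ and the arrows with tips in $U$. Disjoint sets have independent marks. These marks define the *process in $U$*, given an initial state and boundary values on $U^c$, which may vary in time. On a bounded time interval only finitely many marks can influence a given site, so pathwise assertions may be checked one mark at a time.

Each mark preserves the order $1\prec0\prec2$ (see, e.g., [10]). The process is therefore increasing in its initial and boundary values. It also increases when a 2-arrow is added or a plain arrow is changed into a 2-arrow.

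Run the process in $U$ with boundary values 1, starting at time $s$ from a 2 at $x$ and 1's elsewhere. If it has a 2 at $(y,t)$, write

$$(x,s)\to_U(y,t).$$

We omit $U$ when $U=\mathbb T$. By monotonicity this relation is transitive. It also implies that *every* process in a set containing $U$ which has a 2 at $(x,s)$ has a 2 at $(y,t)$. Prescribing the marks along a geodesic gives constants $\delta_n>0$ such that

$$P((x,0)\to_U(y,1))\ge\delta_{|x-y|}\quad\text{if $U$ contains the geodesic from $x$ to $y$.}\tag{2.1}$$

Fix $U$ and a starting time. Let $\zeta_t$ be the occupied set of the process in $U$ whose initial and boundary values are all 1. Call an arrow at time $t$ *free* if its tip is not in $\zeta_{t-}$. A path is free if all its arrows are free. Moving the starting time earlier decreases $\zeta_t$, so free paths remain free.

LEMMA 1. *Let $\xi$ be a process in $U$ with initial and boundary values in $\{1,2\}$. Let $B_t$ be the set of sites of $U$ reached at time $t$ by a free path that starts from an initial or boundary 2 and then stays in $U$. Then $\xi_t=2$ on $B_t$, and $\xi_t=1_{\zeta_t}$ on $U\setminus B_t$.*

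PROOF. The assertion holds initially and is preserved by deaths. Consider an arrow from $x$ to $y$. If $y\in B_{t-}$, then $y$ stays in $B$ and in state 2. If $y\in\zeta_{t-}\setminus B_{t-}$, then $y$ is in state 1 and the arrow is not free, so nothing changes. Otherwise $y$ is vacant and the arrow is free. If $x$ is in state 2, then $y$ becomes 2 and joins $B$. If not, $y$ stays outside $B$, and it becomes 1 exactly when it joins $\zeta$. $\square$

Now take $U=\mathbb T$. Let $\xi^\eta_{s,t}$ be the state at time $t$ of the process started from $\eta$ at time $s$, and let $\mathbf i$ be the constant configuration $i$. The *dual set*

$$D_t^x=\{z:(z,-t)\to(x,0)\}$$

is finite and is measurable for the $\sigma$-field $\mathcal G_t$ generated by the marks in $[-t,0]$. We have

$$\xi^\eta_{-t,0}(x)=\begin{cases}2&\text{if $\eta=2$ somewhere on }D^x_t,\\ \xi^{\mathbf 1}_{-t,0}(x)&\text{if $\eta\equiv1$ on $D^x_t$, in particular if }D_t^x=\varnothing.\end{cases}\tag{2.2}$$

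For $\eta$ without vacancies this is Lemma 1. In general, fill all vacancies with 1's or with 2's and use monotonicity.

Let $\alpha$ be the survival probability of the rate $\lambda_1$ contact process started from one site. By (2.2) with $\eta=\mathbf 2$, the set $D_t^x$ is nonempty exactly when some path joins time $-t$ to $(x,0)$. Reversing time gives

$$P(D_t^x\ne\varnothing\ \forall t)\ge\alpha.\tag{2.3}$$

REMARK. The duality equation (2.2) of [1] fails in the following situation. Let $x\sim y\sim z$ have states $2,1,0$. Suppose a plain arrow from $x$ to $y$ is followed by a 2-arrow from $y$ to $z$. Nothing is born, so $z$ stays vacant. The ancestor list of $z$ in [1] is $((z,1),(y,2),(x,2))$, and the function $\Psi$ used there passes over the blocked 1 at $y$ and returns 2. But a blocked 1 still screens the ancestors behind it. The proof of Theorem 2 in [1] depends on this point through its equations (4.8)–(4.11).

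Suppose $\xi^{\mathbf 1}_{-t,0}(x)=1$. Tracing parents back from $(x,0)$ gives the unique free plain path from time $-t$ to $(x,0)$. Call it the *line of descent* $\pi_t$. Let $Y_t$ be its site at time $-t$ and $N_t$ its number of jumps. Expressions involving these variables are taken to be zero if there is no such path. Put $a=\lambda_2/\lambda_1$.

LEMMA 2. *For all $x,z,t$, we have $P((z,-t)\to(x,0))\le E[a^{N_t};Y_t=z]$.*

PROOF. Condition on the deaths and the unlabeled arrows, so that the arrows are independently plain with probability $1/a$. Start $\xi$ at time $-t$ with a 2 at $z$ and 1's elsewhere. For a path $\pi$ from $(z,-t)$ to $(x,0)$ with $N(\pi)$ jumps, let $E_\pi$ be the event that every arrow of $\pi$ produces a birth in $\xi$. If $(z,-t)\to(x,0)$, then some $E_\pi$ occurs.

On $E_\pi$ each arrow of $\pi$ has a 2 at its tail, so relabeling these arrows does not change $\xi$. Hence $E_\pi$ is independent of their labels. By Lemma 1, sites vacant in $\xi$ are not in $\zeta$. So if $E_\pi$ occurs and $\pi$ is plain, then $\pi$ is a free plain path and equals $\pi_t$. Conditionally, then, $a^{-N(\pi)}P(E_\pi)\le P(\pi_t=\pi)$. Multiply by $a^{N(\pi)}$, sum over $\pi$ and take expectations. $\square$

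**3. Proof of Theorem 1.** From now on $\lambda_1>\lambda_*$, so $\alpha>0$. We first show that lines of descent escape quickly enough to absorb the factor $a^{N_t}$ in Lemma 2. We then prove a criterion for invasion.

We use a standard geometric fact (cf. [8]): for finite $A\neq\varnothing$,

$$\text{at least $(d-1)|A|+2$ components of $\mathbb T\setminus A$ are sectors.}\tag{3.1}$$

Indeed, contracting each component to a point gives a finite tree with $|A|$ vertices of $A$ of degree $d+1$, and its leaves are the sectors.

LEMMA 3. *The extinction time $\sigma$ of the rate $\lambda_1$ contact process started from one site satisfies $P(t<\sigma<\infty)\le Ce^{-ct}$ for some $c,C>0$.*

PROOF. Let $X$ be the number of sites occupied at time $T$ in a given sector attached at $x$, for the process started from $x$ and confined to the ball of radius $R$ about $x$. The population of the unconfined process tends to infinity on survival. By symmetry we can therefore choose $T$ and $R$ so that $EX>2$.

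By (3.1), $|\zeta_T^A|$ is at least a sum of $|A|$ copies of $X$ associated with disjoint sectors. These copies can be split into $\chi=\chi(d,R)$ classes, each consisting of independent variables. Hölder's inequality gives, for small $\theta>0$ not depending on $A$,

$$Ee^{-\theta|\zeta^A_T|}\le(Ee^{-\theta\chi X})^{|A|/\chi}\le e^{-2\theta|A|}.$$

Thus $e^{-\theta|\zeta_{kT}|}$ is a supermartingale, and the extinction probability from $A$ is at most $e^{-\theta|A|}$. Since $e^{-2\theta|A|}\le e^{-\theta}e^{-\theta|A|}$ for $A\neq\varnothing$, iteration gives

$$P(kT<\sigma<\infty)\le E[e^{-\theta|\zeta_{kT}|};\zeta_{kT}\ne\varnothing]\le e^{-\theta k}.\qquad\square$$

Define

$$\varphi(n)=\Bigl(1+\frac{d-1}{d+1}\,n\Bigr)d^{-n/2},\qquad \mu=(d+1)\lambda_1-\frac4{d-1}.$$

Then $\varphi(0)=1$ and $\varphi(n)<1$ for $n\ge1$. For fixed $z$, the function $h(y)=\varphi(|y-z|)$ satisfies $\sum_{y'\sim y}h(y')=2\sqrt d\,h(y)$. By induction on $n$, its average over the sphere of radius $n$ about $y$ is $\varphi(n)h(y)$.

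PROPOSITION 1. (i) *Suppose that $a$ is sufficiently close to 1, depending on $d$ and $\lambda_1$, or that $2\sqrt d\,\lambda_2\le\mu$. Then there is $C<\infty$ such that*

$$P((z,0)\to(x,t))\le C\varphi(|x-z|)\qquad\text{for all }x,z,t.\tag{3.2}$$

(ii) *There is an $m$ such that, for all $\lambda_2\ge\lambda_1$, all $t$, and all $x$ of depth $m$ in a sector $H$,*

$$P\bigl((y,-t)\to_H(x,0)\text{ for some }y\in H\bigr)\ge\alpha/2.$$

PROOF. By Lemma 2, (3.2) follows from

$$E[a^{N_t}h(Y_t)]\le Ch(x).\tag{3.3}$$

Discard the 2-arrows, and reverse time and the plain arrows. Plain paths ending at $(x,0)$ become the paths of a contact process started from $x$. When a path $\pi$ jumps away from $y$ at time $u$, call the contact process started from $y$ just after time $u$ a *side process* of $\pi$. Let $W_s(\pi)$ be the union at time $s$ of the side processes started so far.

An arrow of $\pi$ is free for the original starting time $-t$ exactly when its side process is extinct at time $t$. So $\pi_t$ is the unique path from $(x,0)$ to time $t$ with $W_t(\pi)=\varnothing$. It follows that, if $s<t$ and the process from $(Y_s,s)$ is alive at time $t$, then

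$$\pi_t\text{ is $\pi_s$ followed by the line of descent from }(Y_s,s).\tag{3.4}$$

*Step 1: renewal times.* Let $P^*$ be the law conditioned on survival from $(x,0)$. Put $S_1=1$. If $S_k<\infty$, let $S_{k+1}$ be the time at which the process from $(Y_{S_k},S_k)$ dies out. In each case, replace the value by $\infty$ if the process from $(x,0)$ is extinct by then. These are stopping times, and $P(S_k<\infty)\le(1-\alpha)^{k-1}$.

On survival, let $\tau$ be the last finite $S_k$. Survival with $\tau=S_k$ occurs exactly when $S_k<\infty$ and the process from $(Y_{S_k},S_k)$ survives. Hence under $P^*$, given the marks up to $\tau$, the later marks are fresh marks conditioned on survival from $(Y_\tau,\tau)$. By Lemma 3, for small $\varepsilon>0$,

$$E^*e^{\varepsilon\tau}=\sum_{k\ge1}E[e^{\varepsilon S_k};S_k<\infty]\le e^\varepsilon\sum_{k\ge0}E[e^{\varepsilon\sigma};\sigma<\infty]^k<\infty.$$

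Let $J$ be the largest number of jumps made by a path from $(x,0)$ ending no later than $\tau$. Counting paths gives

$$P^*(J\ge n)\le P^*(\tau>\gamma n)+\alpha^{-1}((d+1)\lambda_1\gamma n)^n/n!.$$

Taking $\gamma$ small shows that $J$ has an exponential moment.

Iterating gives times $0=\tau_0<\tau_1<\cdots$, sites $X_k=Y_{\tau_k}$, and variables $J_k$ associated with $[\tau_{k-1},\tau_k]$. Seen from their starting sites, the pieces are independent, identically distributed, and invariant under automorphisms fixing the starting site. Therefore

$$E^*[a^{J_1+\dots+J_k}h(X_k)]=\kappa(a)^kh(x),\qquad\kappa(a)=E^*[a^J\varphi(|X_1-x|)].\tag{3.5}$$

Since $P^*(X_1\ne x)>0$, we have $\kappa(1)<1$. So $\kappa(a)<1$ and $E^*a^J<\infty$ for $a$ near 1.

*Step 2: proof of (3.3) for $a$ near 1.* A process alive at time $t$ survives with conditional probability at least $\alpha$. Hence $E[a^{N_t}h(Y_t)]\le E^*[a^{N_t}h(Y_t)]$. On $\{\tau_k\le t<\tau_{k+1}\}$, (3.4) gives $N_t\le J_1+\dots+J_{k+1}$. Average over the direction of the last piece, use $\varphi\le1$, and sum over $k$. This yields

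$$E[a^{N_t}h(Y_t)]\le E^*[a^J]\sum_{k\ge0}\kappa(a)^kh(x).$$

*Step 3: proof of* (ii). Let $H$ be attached at $z$. If $|X_k-z|\le J_{k+1}$, then $h(X_k)d^{J_{k+1}/2}\ge1$. By independence, Jensen's inequality and (3.5), for small $\varepsilon>0$,

$$\sum_{k\ge0}P^*(|X_k-z|\le J_{k+1})\le E^*[d^{\varepsilon J/2}]\,\varphi(m)^\varepsilon\sum_{k\ge0}\kappa(1)^{\varepsilon k}.$$

This is at most $1/2$ for large $m$. Suppose the process survives and none of these events occurs. The side processes in each complete piece of $\pi_t$ die by the end of that piece, and those in the last piece die by time $t$. So $\pi_t$ and all its side processes avoid $z$. In the original time direction, $\pi_t$ is then free for the process in $H$, and Lemma 1 gives $(Y_t,-t)\to_H(x,0)$.

*Step 4: proof of (3.3) when $2\sqrt d\,\lambda_2\le\mu$.* Let $f$ be a positive function on $\{0,1,\dots\}$ with $f(0)=1$ and $f(1)\ge f(2)\ge\cdots$. Put

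$$Z_s=\sum_\pi a^{N(\pi)}h(\pi(s))f(|W_s(\pi)|),$$

where the sum is over paths from $(x,0)$ to time $s$ such that $\pi(u)\notin W_u(\pi)$ for all $u\le s$. The line $\pi_t$ has this property, since otherwise a side process could follow it up to time $t$. Thus $Z_t\ge a^{N_t}h(Y_t)$, while $Z_0=h(x)$.

Consider a term with $\pi(s)=y$ and $|W_s(\pi)|=k$. A death at $y$ removes it. An arrow out of $y$ leaves it unchanged and creates at most one new term, with side set $W_s(\pi)\cup\{y\}$. The set $W_s(\pi)$ loses a site at rate $k$. It gains one at rate at least $\lambda_1b_k$, where $b_0=0$ and $b_k=(d-1)k+2$ for $k\geq1$, by (3.1). If the site gained is $y$, the term is removed. So the drift of this term is at most $a^{N(\pi)}h(y)Q(k)$, where

$$Q(k)=-f(k)+\mu f(k+1)+k[f(k-1)-f(k)]-\lambda_1b_k[f(k)-f(k+1)].$$

Put $\beta=(d-1)\lambda_1$. If $\beta<1$, then $\mu<1$, and $f\equiv1$ gives $Q\le0$. If $\beta\ge1$, take $f(k)=\mu^{-1}\beta^{1-k}$ for $k\ge1$. Then $Q(0)=0$, and

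$$\frac{Q(1)}{f(1)}=\mu-2-(d+1)\lambda_1+\frac{(d+1)\lambda_1+\mu}{\beta}\le-\frac4{d-1}-2+\frac{2(d+1)}{d-1}=0,$$

$$\frac{Q(k)}{f(k)}=-1+\frac\mu\beta-2\lambda_1\Bigl(1-\frac1\beta\Bigr)=\frac2{d-1}\Bigl(2-\beta-\frac2\beta\Bigr)<0,\qquad k\ge2.$$

In both cases $Z$ is a nonnegative local supermartingale, so (3.3) holds with $C=1$. $\square$

We turn to the criterion for invasion. Fix a geodesic ray $e_0,e_1,\dots$, and let $H_k$ be the sector attached at $e_{k-1}$ with root $e_k$. Run the process in the *slab* $H_1\setminus H_{n+1}$ from all 1's, holding $e_0$ in state 2 and $e_{n+1}$ in state 1. Let $w_n(t)$ be the probability that $e_n$ is in state 2 after time $t$. Define $v_n(t)$ in the same way for the process in all of $H_1$.

Since $\mathbf 1$ is the lowest configuration, starting earlier raises these processes. So $w_n(t)\uparrow w_n$ and $v_n(t)\uparrow v_n$ as $t\to\infty$. Holding $e_1$ in state 2 shows that $v_{n+1}\le v_n$. Monotonicity also gives, for $x$ of depth $n$ in a sector $H$,

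$$P(D_t^x\not\subset H\text{ for some }t)\le v_n.\tag{3.6}$$

Finally, put $r(t)=P((e_1,0)\to_{H_1}(e_1,t))$.

PROPOSITION 2. *The following are equivalent:*

(a) *$w_n>d^{-n/2}$ for some $n\ge1$;*

(b) *$\inf_{t\ge0}r(t)>0$;*

(c) *the 2's invade;*

(d) *$\lim_nv_n>0$.*

PROOF. (a)$\Rightarrow$(b). Fix $n$ and $T$ with $p=w_n(T)>d^{-n/2}$. We first show that for each $k\ge1$ there is a time $t_k$ such that

$$P((e_0,0)\to_V(e_{kn},t_k))\ge e^{-2T}p^k/k,\qquad V=\{e_0\}\cup(H_1\setminus H_{kn+1}).\tag{3.7}$$

Let $U_j=H_{(j-1)n+1}\setminus H_{jn+1}$, $1\le j\le k$. Say that $U_j$ is *crossed at time $s$* if, for the process in $U_j$ with starting time $s-T$, a free path leads from $(e_{(j-1)n},s')$ to $(e_{jn},s)$ for some $s'\in[s-T,s]$. By Lemma 1 this has probability $p$. In that case, by Lemma 1 and monotonicity, any process in $V$ which runs throughout $[s-T,s]$ and has a 2 at the first point also has a 2 at the second.

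Put $s_k=0$. If $U_j$ is crossed at time $s_j$, let $s_{j-1}$ be the latest corresponding $s'$. The time $s_j$ depends only on the marks of $U_{j+1},\dots,U_k$, so all $k$ crossings occur with probability $p^k$. For some $i\in\{1,\dots,k\}$, they all occur and $s_0\in[-iT,-(i-1)T]$ with probability at least $p^k/k$. Independently, with probability $e^{-2T}$ there is no death at $e_0$ during $[-(i+1)T,-(i-1)T]$. Together these events imply $(e_0,-(i+1)T)\to_V(e_{kn},0)$. This proves (3.7).

Choose $k$ so large that $b=e^{-2T}p^k/k$ and $N=kn$ satisfy $b^2d^N>1$, and put $t_*=t_k$. Let $H$ be a sector with root $y$, and let $z$ be one of its $d^N$ sites at distance $N$ from $y$. A copy of $V$ fits inside $H$ with $(e_0,e_N)$ placed at $(y,z)$, and also with it placed at $(z,y)$. Hence

$$P((y,0)\to_H(z,t_*))\ge b,\qquad P((z,0)\to_H(y,t_*))\ge b.\tag{3.8}$$

Apply the first bound repeatedly in disjoint subsectors of $H_1$. The sites at distance $jN$ from $e_1$ that are reached at time $jt_*$ then contain generation $j$ of a Galton–Watson process with bounded offspring and mean at least $bd^N>1$. So there is an $\varepsilon>0$ such that, for every $j$, with probability at least $\varepsilon$ there are at least $\varepsilon(bd^N)^j$ such sites.

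Using only its own subsector, each of these sites holds a 2 after a further time $t$ with probability $r(t)$, independently of the others. From one successful site, the second bound in (3.8) returns a 2 to $e_1$ in time $jt_*$ with probability at least $b^j$. Thus

$$r(t+2jt_*)\ge g(r(t)),\qquad g(u)=\varepsilon b^j\bigl[1-(1-u)^{\varepsilon(bd^N)^j}\bigr].$$

Fix $j$ with $g'(0)=\varepsilon^2(b^2d^N)^j>1$, and choose $u_0\in(0,1)$ with $g(u_0)\ge u_0$. Since $g$ is increasing and $r(0)=1$, we have $r\ge u_0$ at all multiples of $2jt_*$. The bound $r(t+s)\ge e^{-s}r(t)$ now gives (b).

(b)$\Rightarrow$(c) and (d). With probability at least $\inf r$, we have $(e_1,0)\to(e_1,k)$ for infinitely many integers $k$. This gives (c). If $e_0$ is held in state 2, then by (2.1) the site $e_n$ almost surely becomes 2 at some time. The strong Markov property gives $v_n\ge\inf r$.

(c)$\Rightarrow$(a). Let $2c$ be the probability in the definition of invasion, and fix $n$ with $c>d^{-n/2}$. By (2.1) and Lévy's 0–1 law, with probability at least $2c$ we have $(e_0,0)\to(e_n,t)$ for some $t$. So there are integers $R$ and $T$ such that, with $B$ the ball of radius $R$ about $e_0$,

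$$P((e_0,0)\to_B(e_n,t)\text{ for some }t\le T)\ge c.$$

Consider the slab of length $M=kn+2R+1$. By (2.1) and $k$ applications of the strong Markov property, a 2 reaches $e_{R+1+kn}$ during $(1,1+kT]$ with probability at least $\delta_{R+1}c^k$. Hence there is a fixed integer time at which that site is in state 2 with probability at least $e^{-1}\delta_{R+1}c^k/(kT)$. Using (2.1) again,

$$w_M\ge e^{-1}\delta_R\delta_{R+1}c^k/(kT).$$

For large $k$ this exceeds $d^{-M/2}$.

(d)$\Rightarrow$(a). The idea is that a side sector offers infinitely many chances to pick up a 2, so that an arbitrarily weak supply of 2's suffices.

Let $v=\lim v_n>0$. Let $H$ be a sector attached at $z$, and let $x\in H$ have the depth $m$ from Proposition 1(ii). Call a path *eventually free* if it is free for the process in $H$ for all sufficiently early starting times. Let $\mathcal T$ be the set of times $s<0$ at which an eventually free path enters $H$ from $z$ and then stays in $H$ until it ends at $(x,0)$. This set depends only on the marks of $H$.

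Fix $t$. By Proposition 1(ii) and Lemma 1, with probability at least $\alpha/2$ the marks in $[-t,0]$ provide a free path in $H$ from some $(y,-t)$ to $(x,0)$. Given these marks, with probability $v_{|y-z|}\ge v$ the earlier marks provide an eventually free path from $z$ to $(y,-t)$. So $P(\inf\mathcal T<-t)\ge v\alpha/2$. Letting $t\to\infty$,

$$P(\mathcal T\text{ is unbounded})\ge v\alpha/2.\tag{3.9}$$

Now fix $n$, take $z=e_n$, and choose $H$ to contain neither $e_{n-1}$ nor $e_{n+1}$. This is possible because $d\ge2$. Start the process in $\{e_1,\dots,e_n\}$ from all 1's at time $s-1$, with boundary value 2 at $e_0$ and 1 elsewhere. Let $G_s$ be the event that it has a 2 at $(e_n,s)$. These events have a common positive probability, are independent of $\mathcal T$, and are independent of each other at times more than one unit apart. So almost surely on the event in (3.9), $G_s$ occurs for some $s\in\mathcal T$.

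For such an $s$, the slab process started early enough has a 2 at $(e_n,s)$. By Lemma 1 applied in $H$ and monotonicity, it also has a 2 at $(x,0)$. Then (2.1) gives $w_n\ge\delta_mv\alpha/2$. This bound does not depend on $n$, so (a) holds. $\square$

PROOF OF THEOREM 1. If the 2's invade, then (3.7) holds with $p>d^{-n/2}$, which contradicts (3.2) for large $k$. So there is no invasion under either hypothesis of Proposition 1(i). This proves $\Lambda(\lambda_1)>\lambda_1$ and the lower bound in (1.2). The 2's are dominated by a rate $\lambda_2$ contact process, so $\Lambda(\lambda_1)\ge\lambda^*$.

For the upper bound, hold all neighbors of $e_1$ other than $e_0$ in state 1. The stationary law of the resulting three-state chain gives

$$w_1\ge\frac{\lambda_2}{1+d\lambda_1+\lambda_2}.$$

This exceeds $d^{-1/2}$ when $\lambda_2>(d\lambda_1+1)/(\sqrt d-1)$.

Finally, invasion holds exactly when $w_n(T)>d^{-n/2}$ for some $n$ and $T$. Each $w_n(T)$ is nondecreasing in $\lambda_2$ and nonincreasing in $\lambda_1$. It is also continuous in the rates, being a locally uniform limit of probabilities for finite systems. The set of rates with invasion is therefore monotone and relatively open. It does not meet the diagonal, and (i) follows. $\square$

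**4. Proof of Theorem 2.** By Theorem 1(i) and Proposition 2, $v_n\to0$. If $\eta\equiv i$ on a sector $H$ and $x\in H$ has depth $n$, then (2.2) and (3.6) give

$$P(\xi^\eta_{-t,0}(x)\ne\xi^{\mathbf i}_{-t,0}(x))\le v_n\qquad\text{for all }t.\tag{4.1}$$

Fix $n_0$ with $v_{n_0}\le\alpha/2$.

PROOF OF THEOREM 2(i). We have $P(\xi^{\mathbf i}_{-t,0}(x)=i)\ge\alpha$. By (4.1), a site of depth $n_0$ is therefore in state $i$ with probability at least $\alpha/2$ at every time. By prescribing marks as in (2.1), with plain arrows, its type is carried to any given site in one time unit with a fixed positive probability. $\square$

PROOF OF THEOREM 2(ii). We show that $\xi^\eta_{-t,0}(x)$ converges in probability for each $x$. This implies weak convergence, and the limit is invariant by the Feller property.

First let $\eta=\eta_\Gamma$. Every $z\in\Gamma$ is the root of a sector contained in $\Gamma$. Choose $z'$ of depth $n_0$ in that sector. By (2.3) and (3.6), with probability at least $\alpha/2$ the dual sets of $(z',-1)$ stay nonempty and inside the sector forever. Independently, $(z',-1)\to(z,0)$ with probability at least $\delta_{n_0-1}$. Hence there is a $c>0$ such that

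$$P(D_t^z\cap\Gamma\ne\varnothing\ \forall t\ge1)\ge c\qquad\text{for all }z\in\Gamma.$$

Let $F$ be the event that $D_t^x\cap\Gamma\ne\varnothing$ for all large $t$. By transitivity,

$$P(F\mid\mathcal G_t)\ge c\,1\{D_t^x\cap\Gamma\ne\varnothing\}.$$

The left side tends to $1_F$ in $L^1$, so $P(F^c,\ D_t^x\cap\Gamma\neq\varnothing)\to0$. By (2.2), $\xi^\eta_{-t,0}(x)$ converges in probability. Its limit is 2 on $F$, and is the monotone limit of $\xi^{\mathbf 1}_{-t,0}(x)$ on $F^c$.

To handle finite changes of $\eta_\Gamma$, we claim that

$$P(z\in D_t^x)\to0\qquad\text{for all }x,z.\tag{4.2}$$

Otherwise there are times $t_k\uparrow\infty$ such that, with some probability $c'>0$, we have $z\in D^x_{t_k}$ for infinitely many $k$. By (2.1) and Lévy's 0–1 law, almost surely on this event every site belongs to $D_t^x$ for some $t$. Then (3.6) gives $v_n\ge c'$ for all $n$, a contradiction. By (4.2) and (2.2), changing $\eta_\Gamma$ at finitely many sites affects neither the convergence nor the limit. $\square$

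PROOF OF THEOREM 2(iii) AND (iv). Let $A\subset H$ be a ball all of whose sites have depth at least $n$. By (4.1), the restrictions of $\nu_\eta$ and $\bar\nu^i$ to $A$ are within $|A|v_n$ in total variation. Taking $A$ to be a single site gives the second claim in (iii). Also,

$$\nu_\eta(|{}^i\xi|\ge M)\ge\bar\nu^i(|{}^i\xi\cap A|\ge M)-|A|v_n.$$

The first term on the right depends on $A$ only through its radius. Let $n$, the radius and $M$ tend to infinity in that order to get the first claim.

The first assertion of (iv) was proved with (ii). For the second, compare the two limits at a deep site of the sector, using (4.1). $\square$

**5. Proof of Theorem 3.** Now (a) and (b) of Proposition 2 hold, and so does (3.8). We will show that a nonempty dual set is eventually large. A large patch of 2's then has many independent chances to hit it, and surviving 2's are certain to create such a patch.

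*Step 1: growth of the dual.* Apply the second bound in (3.8) backward in time, in disjoint subsectors of a sector with root $x$. This shows that $D^x_{jt_*}$ contains generation $j$ of a Galton–Watson process with mean at least $bd^N>1$. So $|D^x_{jt_*}|\to\infty$ with some probability $c_0>0$.

By transitivity, the conditional probability of this event given $\mathcal G_{jt_*}$ is at least $c_0$ whenever $D^x_{jt_*}\ne\varnothing$. By Lévy's 0–1 law, almost surely $D^x_{jt_*}$ is eventually empty or its size tends to infinity. Thus, for each $L$,

$$P(0<|D^x_{jt_*}|\le L)\to0\qquad\text{as }j\to\infty.\tag{5.1}$$

*Step 2: a finite patch of 2's.* We claim that for every $x$ and $\varepsilon>0$ there is a finite set $K$ such that

$$\limsup_{t\to\infty}\ \sup_{\eta\equiv2\text{ on }K}P(\xi^\eta_{-t,0}(x)\ne\xi^{\mathbf 2}_{-t,0}(x))\le\varepsilon.\tag{5.2}$$

If $H$ is a sector attached at $z$, then (b) and (2.1) give

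$$P((z,0)\to_{H\cup\{z\}}(z,u))\ge c_1:=\delta_1^2\inf r>0,\qquad u\ge2.$$

By (3.1), if $D$ is finite and $|D|>L$, then at least $L/3$ sites $z\in D$ have an attached sector $H_z$ disjoint from $D$. The sets $H_z\cup\{z\}$ are pairwise disjoint.

Fix $s=jt_*$ and $t\ge s+2$, and condition on $\mathcal G_s$. By (2.2) applied at time $-s$, the two values in (5.2) agree if $D_s^x=\varnothing$. They are both 2 if $(z,-t)\to(z,-s)$ for some $z\in D_s^x\cap K$. So the probability in (5.2) is at most

$$(1-c_1)^{L/3}+P(0<|D_s^x|\le L)+P(D_s^x\not\subset K).$$

Choose $L$, then $j$ using (5.1), and then $K$. This proves (5.2).

*Step 3: creating the patch.* Let $\xi_t=\xi^\eta_{0,t}$, and let $\rho$ be the first integer time at which $\xi\equiv2$ on $K$. If $\eta(z)=2$, then by (b), with probability at least $\inf r$ the site $z$ is in state 2 at infinitely many integer times. In particular $\alpha^2_\eta>0$. At each such time there is a fixed positive chance, depending only on $z$ and $K$, that $K$ is filled with 2's one unit later.

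Hence $P(\rho<\infty)\ge\inf r$ for every $\eta$ containing a 2. By the Markov property and Lévy's 0–1 law, $\rho<\infty$ almost surely on $\mathcal S$.

*Step 4: convergence.* For fixed $u$, the single-type processes $\xi^{\mathbf 2}_{u,t}$ and $\xi^{\mathbf 2}_{0,t}$ are ordered and have the same limiting density. Therefore

$$P(\xi^{\mathbf 2}_{u,t}(x)\ne\xi^{\mathbf 2}_{0,t}(x))\to0\qquad\text{as }t\to\infty.\tag{5.3}$$

Decompose according to the value of $\rho$, and apply the Markov property, (5.2) and (5.3). Since $\varepsilon$ was arbitrary, we get

$$P(\mathcal S,\ \xi_t(x)\ne\xi^{\mathbf 2}_{0,t}(x))\to0\qquad\text{for every }x.\tag{5.4}$$

The events $\{{}^2\xi_u\ne\varnothing\}$ decrease to $\mathcal S$, so (1.3) follows. Moreover, $\xi^{\mathbf 2}_{u,t}$ is independent of $\{{}^2\xi_u\ne\varnothing\}$. Using (5.3) and (5.4), and letting first $t\to\infty$ and then $u\to\infty$, we obtain for every local function $f$

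$$E[f(\xi_t);\mathcal S]\to\alpha^2_\eta\int f\,d\bar\nu^2.$$

This is the conditional convergence to $\bar\nu^2$.

Finally, suppose $\lambda_1>\lambda^*$. On $\mathcal S^c$, from the first integer time at which there are no 2's, the process is a single-type contact process with rate $\lambda_1$. The Markov property and (1.1) give

$$E[f(\xi_t);\mathcal S^c]\to(1-\alpha^1_\eta-\alpha^2_\eta)f(\mathbf 0)+\alpha^1_\eta\int f\,d\bar\nu^1.$$

Adding the last two displays proves (1.4). $\square$
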